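\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Limit sets of empirical measures]{The limit set of the empirical measures for maps with arbitrary neutral fixed points}
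\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure set of limit points of the empirical measures for every Thaler map with finitely many neutral fixed points. The answer is an explicit integral test. The fixed points need not be equally sticky, and no regular variation is assumed. The test holds more generally for infinite measure systems with continued fraction mixing excursions, under a one-sided condition on the tails that cannot be omitted.

For tails of index $\alpha\in(0,1)$, the possible limit sets are exactly the connected subcomplexes of the simplex spanned by the fixed points. For $\alpha=1$ the limit set can have non-integer Hausdorff dimension, and very flat fixed points produce skeleta of the simplex.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a map of a compact metric space $X$, equipped with a reference probability measure $m$. When the \emph{empirical measures}
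\[
e_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}
\]
do not converge, the statistics of the orbit of $x$ are recorded by the set $\cL(x)$ of their weak-$*$ limit points. We study maps preserving an infinite measure that is concentrated near finitely many neutral fixed points $\xi_1,\dots,\xi_d$. For such maps, $\cL(x)$ is almost surely a subset of
\[
\cS=\Big\{\nu_q=\sum_{k=1}^d q_k\delta_{\xi_k}:q\in\cS_0\Big\},\qquad
\cS_0=\{q\in[0,1]^d:q_1+\dots+q_d=1\},
\]
and the problem is to say which subset it is.

For $d=2$, Aaronson, Thaler and Zweim\"uller~\cite{ATZ} gave conditions under which $\cL(x)$ is the whole segment or one endpoint; see also~\cite{CL}. For general $d$, Coates, Melbourne and Talebi~\cite[Theorem~A]{CMT} proved that $\cL(x)=\cS$ a.e.\ if the excursions to $\xi_k$ have tails asymptotic to $c_kt^{-\alpha}$ with $\alpha\in(0,1)$. They left open the case $\alpha=1$, $d\ge3$.

Coates and Schindler~\cite{CS} recently showed that in that case $\cL(x)$ is a star with $d$ arms. They also considered tails $\ell_k(t)/t$ with $\ell_k$ slowly varying, assuming that the proportions $\ell_k/\sum_j\ell_j$ converge. They found $\cL(x)$ when the limiting proportions are positive, and for one family of examples in which some of them vanish. They point out that these results need not cover all the possibilities, even under their assumptions.

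Here we compute $\cL(x)$ with no assumption on the asymptotic form of the map at its fixed points. We begin with interval maps in the style of Thaler~\cite{T80,T83}. For $d\ge3$, let $\cT$ be the class of maps $f:[0,1]\to[0,1]$ with the following properties.
\begin{itemize}
\item[\textbf{T1}] There is a partition of $[0,1]$ into consecutive intervals $I_1,\dots,I_d$ such that $f|_{I_k}$ extends to an increasing $C^1$ diffeomorphism $f_k:\bar I_k\to[0,1]$ with Lipschitz derivative.
\item[\textbf{T2}] Each $f_k$ has a fixed point $\xi_k$ with $f_k'(\xi_k)=1$, and $f_k'>1$ elsewhere.
\end{itemize}
Put $X_k=I_k\cap f^{-1}I_k$ and $Y=[0,1]\setminus\bigcup_kX_k$. Let $\mu$ be the absolutely continuous invariant measure, normalised by $\mu(Y)=1$. For $y\in Y$, let $\tau^{(k)}(y)$ be the time that the orbit of $y$ spends in $X_k$ before it returns to $Y$.

Our description uses only the tails $G_k(t)=\mu(\tau^{(k)}>t)$. Set
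\[
G=\sum_kG_k,\qquad w_k(t)=\int_0^tG_k(s)\,ds,\qquad w=\sum_kw_k,
\]
and for $t\ge1$ define
\begin{equation}\label{eq:abv}
a_k(t)=\frac{t\,(G_k(t)-G_k(2t))}{w(t)},\qquad
b_k(t)=\frac{t\,G_k(t)}{w(t)},\qquad
v_k(t)=\frac{w_k(t)}{w(t)}-b_k(t).
\end{equation}
Roughly speaking, an orbit makes $t/w(t)$ excursions in time $t$. Then $a_k(t)$ is the chance of meeting an excursion to $\xi_k$ of length about $t$, and $b_k(t)$ is the chance of meeting one of length at least $t$. The vector $v(t)=(v_1(t),\dots,v_d(t))$ describes the time taken up by the shorter excursions. It lies in $\Delta=\{v\in[0,1]^d:|v|\le1\}$, where $|\cdot|$ is the $\ell^1$ norm.

For $A\subset\{1,\dots,d\}$ put
\begin{equation}\label{eq:W}
W_A^0=\sum_{l\in A}b_l\prod_{k\in A\setminus\{l\}}a_k,\qquad
W_A=\begin{cases}W_A^0,&\#A\ge2,\\ |v|\,W_A^0,&\#A\le1,\end{cases}
\end{equation}
with the convention $W^0_\emptyset=1$, and let
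\begin{equation}\label{eq:VA}
\cV_A=\Big\{v\in\Delta:\int_1^\infty1_U(v(t))\,W_A(t)\,\frac{dt}t=\infty\text{ for every neighbourhood $U$ of $v$}\Big\}.
\end{equation}
Finally, let $\chi_1,\dots,\chi_d$ be the vertices of $\cS_0$, and define
\begin{equation}\label{eq:Gamma}
C(v,A)=\Big\{\sigma v+\sum_{k\in A}x_k\chi_k:\sigma\ge0,\ x_k\ge0\Big\},\qquad
\Gamma=\cS_0\cap\bigcup_A\bigcup_{v\in\cV_A}C(v,A).
\end{equation}

\begin{theorem}[The limit set]\label{thm:thaler}
For every $f\in\cT$,
\[
\cL(x)=\{\nu_q:q\in\Gamma\}\quad\text{for Lebesgue almost every }x.
\]
\end{theorem}

The test simplifies when the tails vary regularly; see Corollaries~\ref{cor:mid}--\ref{cor:zero}. It also reveals limit sets of new kinds. By a \emph{subcomplex} of $\cS_0$ we mean a nonempty union of closed faces. We say that $f$ has \emph{index} $\alpha$ if every $G_k$ is regularly varying with index $-\alpha$.

\begin{theorem}[Shapes of limit sets]\label{thm:shapes}
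\leavevmode
\begin{enumerate}
\item[(a)] Let $\alpha\in(0,1)$. The sets $\Gamma$ arising from maps in $\cT$ of index $\alpha$ are exactly the connected subcomplexes of $\cS_0$.
\item[(b)] Let $Q$ be a nonempty compact connected subset of the interior of $\cS_0$. There is a map in $\cT$ of index $1$ for which $\Gamma$ is the image of $\bigcup_{p\in Q}\bigcup_k[p,\chi_k]$ under a projective transformation of $\cS_0$ fixing the vertices. For $d\ge4$, every number in $[2,d-1]$ occurs as the Hausdorff dimension of such a set $\Gamma$.
\item[(c)] Let $\gamma>1$. Suppose that $f\in\cT$ and $|fx-x|=\exp\big(-\big|\log|x-\xi_k|\big|^\gamma\big)$ near each $\xi_k$. Then $\Gamma$ is the union of the faces of $\cS_0$ of dimension at most $\gamma/(\gamma-1)$.
\end{enumerate}
\end{theorem}

\subsubsection*{Method and related work}
The reduction to occupation times and the zero--one law follow~\cite{CMT}, and the use of connectedness goes back to~\cite{ATZ}. Splitting a heavy-tailed sum into a deterministic bulk and a few large terms is the basic idea of the theory of trimmed sums~\cite{Mori,AN}. It was brought to the present problem in~\cite{CS}. For $\#A=1$, the integral of $W_A$ is of the type used by Erickson~\cite{E73}. The test in Corollary~\ref{cor:zero} corresponds to Pruitt's series~\cite{Pruitt} for the contribution of the largest term to an i.i.d.\ sum. Limiting directions of general random walks are studied in~\cite{Kesten,E00,LW}.

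In our generality there need not be a strong law after trimming finitely many terms. We therefore let the level separating short excursions from long ones depend on the orbit, halving it until the short excursions obey a law of large numbers. Reaching the level $t/K$ is exponentially unlikely in $K$, while the weights $W_A^0$ change by at most a power of $K$.

Section~\ref{sec:abstract} contains the abstract result, Theorem~\ref{thm:A}, and its corollaries. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proofs}. Theorems~\ref{thm:thaler} and~\ref{thm:shapes} are deduced in Section~\ref{sec:examples}.

\subsubsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$ for all large values of the argument, and $a\asymp b$ if also $b\lesssim a$. We write $a\sim b$ if $a/b\to1$. Distances in Euclidean spaces are taken in the $\ell^1$ norm.

\section{Abstract statement of results}\label{sec:abstract}

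\subsection{Assumptions and notations}

Let $X$ be a compact metric space with a Borel probability measure $m$. Let $f:X\to X$ be conservative and ergodic, and suppose that it preserves a $\sigma$-finite measure $\mu$ equivalent to $m$ with $\mu(X)=\infty$. Fix $Y\subset X$ with $\mu(Y)=1$. Let $\tau$ be the first return time to $Y$ and $F=f^\tau$ the first return map, which preserves $\mu|_Y$. Let $d\ge2$. The first two assumptions are taken from~\cite{CMT}.

\begin{itemize}
\item[\textbf{H1}] There are fixed points $\xi_1,\dots,\xi_d$ such that $\mu\big(X\setminus\bigcup_kB_\eps(\xi_k)\big)<\infty$ for every $\eps>0$.
\item[\textbf{H2}] There is a measurable partition $X_1,\dots,X_d$ of $X\setminus Y$ with $\xi_k\in\Int X_k$ and $fX_k\subset X_k\cup Y$.
\end{itemize}
For $y\in Y$ set
\[
\tau^{(k)}(y)=\#\{0<j<\tau(y):f^jy\in X_k\},\qquad
\varphi=(\tau^{(1)},\dots,\tau^{(d)}),\qquad \varphi_i=\varphi\circ F^i.
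\]
We call $\varphi_i$ the $i$th \emph{excursion} and $|\varphi_i|$ its \emph{length}. By H2, at most one coordinate of $\varphi_i$ is nonzero; the index of that coordinate is the \emph{label} of the excursion.

\begin{itemize}
\item[\textbf{H3}] The sequence $(\varphi_i)$ is continued fraction mixing. That is, there are finite numbers $\psi(g)\to0$ such that
\[
|\mu(E\cap E')-\mu(E)\mu(E')|\le\psi(g)\,\mu(E)\mu(E')
\]
for all $i\ge0$, $g\ge1$, $E\in\sigma(\varphi_0,\dots,\varphi_i)$ and $E'\in\sigma(\varphi_{i+g},\varphi_{i+g+1},\dots)$.
\item[\textbf{H4}] There is $\beta\ge0$ with the following property. For each $\lambda\in(1,2]$ there are $C_\lambda,s_\lambda\ge1$ such that, for all $k$, all $s\ge s_\lambda$ and all $t\ge2s$,
\[
\mu(2s<\tau^{(k)}\le t)\le C_\lambda\,(t/s)^\beta\,\mu(s<\tau^{(k)}\le\lambda s).
\]
\end{itemize}
We may and do take $\psi$ nonincreasing. No mixing rate is required. Assumption H3 holds whenever $F$ is a topologically mixing Gibbs--Markov map and $\varphi$ is constant on partition elements~\cite[Chapter~4]{Aar}.

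\begin{remark}\label{rem:H4}
Assumption H4 says that lengths shorter than one that occurs must also occur. For a given $k$, it holds in either of the following cases.
\begin{enumerate}
\item[(i)] $G_k$ is regularly varying with negative index. Then $G_k(s)-G_k(\lambda s)\gtrsim G_k(s)$, so $\beta=0$ works.
\item[(ii)] $\mu(\tau^{(k)}=n')\le C\mu(\tau^{(k)}=n)$ whenever $n'\ge n\ge1$. Then $\beta=1$ works, because $(s,\lambda s]$ contains at least $(\lambda-1)s/2$ integers when $s$ is large.
\end{enumerate}
\end{remark}

Define $G_k$, $w_k$, $a_k$, $b_k$, $v$, $W_A$, $\cV_A$ and $\Gamma$ as in the introduction. We also use
\[
M(t)=\int_Y\varphi\,1_{\{|\varphi|\le t\}}\,d\mu=w(t)v(t),\qquad N(t)=\frac t{w(t)}.
\]
Note that $w(t)=\int_Y\min(|\varphi|,t)\,d\mu$ is concave and $w(t)=o(t)$. By Kac's formula, $w(t)\to\infty$. Hence $N$ is continuous, nondecreasing and unbounded, and
\begin{equation}\label{eq:dN}
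|v(t)|+\sum_kb_k(t)=1,\qquad d\log N(t)=|v(t)|\,\frac{dt}t.
\end{equation}
Each $\cV_A$ is compact and consists of limit points of $v(t)$ as $t\to\infty$. A finite covering argument gives
\begin{equation}\label{eq:compact}
\int_1^\infty1_D(v(t))\,W_A(t)\,\frac{dt}t<\infty\quad\text{for every compact }D\subset\Delta\setminus\cV_A.
\end{equation}
In particular, $\cV_A\ne\emptyset$ if and only if $\int_1^\infty W_A\,dt/t=\infty$.

\subsection{Almost sure behaviour of the empirical measures}

\begin{maintheorem}\label{thm:A}
Suppose that H1--H4 hold. Then $\Gamma$ is nonempty, compact and connected, and
\[
\cL(x)=\{\nu_q:q\in\Gamma\}\quad\text{for a.e.\ }x\in X.
\]
\end{maintheorem}

The formula can fail without H4, even for independent excursions; see Section~\ref{sec:lacunary}.

\subsection{Regularly varying tails}

In this subsection we assume H1--H3. By Remark~\ref{rem:H4}, H4 is automatic in the first two corollaries. Write $\cS_0(A)=\conv\{\chi_k:k\in A\}$.

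\begin{corollary}\label{cor:mid}
Suppose that every $G_k$ is regularly varying with index $-\alpha$, where $\alpha\in(0,1)$. Then $\Gamma$ is the union of the faces $\cS_0(A)$ for which
\begin{equation}\label{eq:facetest}
\int_1^\infty\prod_{k\in A}\frac{G_k(t)}{G(t)}\,\frac{dt}t=\infty.
\end{equation}
\end{corollary}

\begin{proof}
Karamata's theorem~\cite[\S1.5.6]{BGT} gives $a_k\asymp b_k\asymp v_k\asymp G_k/G$ and $|v|\to\alpha$. So $W_A\asymp\prod_{k\in A}G_k/G$. If~\eqref{eq:facetest} holds, then $\cV_A\neq\emptyset$ and hence $\cS_0(A)\subset\Gamma$.

Conversely, let $q\in\cS_0\cap C(v,A)$ with $v\in\cV_A$, and put $B=A\cup\{k:v_k>0\}$. While $v(t)$ is close to $v$, the ratios $G_k(t)/G(t)$ with $v_k>0$ are bounded below. Thus $B$ satisfies~\eqref{eq:facetest}, and $q\in\cS_0(B)$.
\end{proof}

If $G_k\asymp G$ for every $k$, we obtain the full simplex, as in~\cite[Theorem~A]{CMT}.

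\begin{corollary}\label{cor:one}
Suppose that every $G_k$ is regularly varying with index $-1$, and set $p(t)=(w_k(t)/w(t))_k\in\cS_0$. Then $\cV_A$ is the set of $p\in\cS_0$ such that
\[
\int_1^\infty1_U(p(t))\prod_{k\in A}\frac{tG_k(t)}{w(t)}\,\frac{dt}t=\infty
\]
for every neighbourhood $U$ of $p$, and
\[
\Gamma=\bigcup_A\bigcup_{p\in\cV_A}\conv\big(\{p\}\cup\cS_0(A)\big).
\]
In particular, if $p(t)\to\bar p$, then $\Gamma$ is the union of the sets $\conv(\{\bar p\}\cup\cS_0(A))$ over those $A$ for which $\int_1^\infty\prod_{k\in A}b_k\,dt/t=\infty$.
\end{corollary}

\begin{proof}
We have $a_k\sim b_k/2$, and $b_k\to0$ by~\cite[Proposition~1.5.9a]{BGT}. Hence $v(t)-p(t)\to0$ and $W_A\asymp\prod_{k\in A}b_k$.
\end{proof}

If $G_k/G\to\bar p_k$ for each $k$, as is assumed in~\cite{CS}, then $p(t)\to\bar p$, and the last statement gives the limit set in all cases. When every $\bar p_k$ is positive, the condition on $A$ reads $\int_1^\infty(tG/w)^{\#A}\,dt/t=\infty$, and we recover the sets in~\cite[Theorem~A]{CS}. When each $G_k$ is asymptotic to a constant times $t^{-1}\log t$ or $t^{-1}$, we recover those in~\cite[Theorem~B]{CS}.

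\begin{corollary}\label{cor:zero}
Suppose that H4 holds and that $G$ is slowly varying. Then $\Gamma$ is the union of the faces $\cS_0(A)$ with $\int_1^\infty W_A\,dt/t=\infty$.

If in addition $G_k\asymp G$ and $G_k(t)-G_k(2t)\asymp G(t)-G(2t)$ for all $k$, then $\Gamma$ consists of all edges together with all faces whose dimension $j$ satisfies
\[
\int_1^\infty\Big(1-\frac{G(2t)}{G(t)}\Big)^j\,\frac{dt}t=\infty.
\]
\end{corollary}

\begin{proof}
Here $w(t)\sim tG(t)$, so $v(t)\to0$ and $\cV_A\subset\{0\}$. This gives the first statement. Under the additional assumptions, $b_k\asymp1$ and $a_k\asymp1-G(2t)/G(t)\sim\log(G(t)/G(2t))$. So for $\#A=j+1\ge2$, the integral of $W_A$ diverges exactly when the displayed integral does. It diverges for $j=1$ by telescoping, since $G(t)\to0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Throughout this section we assume H1--H4 and work on the probability space $(Y,\mu)$.

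\subsection{Reduction to the excursions}

Let $S_n=\sum_{i<n}\varphi_i$. Let $V:[0,\infty)\to[0,\infty)^d$ be the polygonal path through $S_0,S_1,S_2,\dots$, parametrised so that $|V(t)|=t$. Then
\begin{equation}\label{eq:lip}
\Big|\frac{V(t')}{t'}-\frac{V(t)}t\Big|\le\frac{2(t'-t)}{t'}\qquad(0<t\le t').
\end{equation}

\begin{lemma}\label{lem:reduce}
There is a nonempty compact connected set $\Lambda\subset\cS_0$ that is almost surely the set of limit points of $V(t)/t$ as $t\to\infty$. Moreover, $\cL(x)=\{\nu_q:q\in\Lambda\}$ for a.e.\ $x\in X$.
\end{lemma}

\begin{proof}
For $y\in Y$, let $O_n=\big(\sum_{j<n}1_{X_k}(f^jy)\big)_k$. By H2 we have $O_n=V(|O_n|)$. Since $\mu(X)=\infty$, almost every orbit visits a given set of finite measure with frequency zero. Hence $|O_n|/n\to1$ and, by H1, $e_n(y)-n^{-1}\sum_k(O_n)_k\delta_{\xi_k}\to0$ weakly. The sequence $|O_n|$ takes every nonnegative integer value. So by~\eqref{eq:lip}, $\cL(y)$ consists of the measures $\nu_q$ for which $q$ is a limit point of $V(t)/t$. The set of these $q$ is nonempty, compact and connected, being the limit set of a continuous curve in $\cS_0$.

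Finally, $\cL(fx)=\cL(x)$. By ergodicity, the distance from any given measure to $\cL(x)$ is a.e.\ constant. Applying this to a countable dense set of measures shows that $\cL(x)$ is a.e.\ constant.
\end{proof}

We have to prove that $\Lambda=\Gamma$.

\subsection{Consequences of mixing}

Put $C_0=1+\psi(1)$. If the events $E_1,\dots,E_r$ are determined by the $\varphi_i$ with $i$ in pairwise disjoint intervals, then H3 and induction give
\begin{equation}\label{eq:product}
\mu(E_1\cap\dots\cap E_r)\le C_0^{r-1}\mu(E_1)\cdots\mu(E_r).
\end{equation}

\begin{lemma}\label{lem:conc}
For every $\eta\in(0,1)$ there are $c,C>0$ with the following property. Let $s,K>0$, let $u$ take values in $[0,s]$, and let $\bar u=\int_Yu(\varphi)\,d\mu$. If $n_0\bar u\le2Ks$, then
\[
\mu\Big(\max_{n\le n_0}\Big|\sum_{i<n}(u(\varphi_i)-\bar u)\Big|>\eta Ks\Big)\le Ce^{-cK}.
\]
\end{lemma}

\begin{proof}
We may take $s=1$. Choose $g$ with $\psi(g)\le\eta/6$. By enlarging $C$ we may assume that $K\ge g$. Split the indices into residue classes modulo $g$. It suffices to bound the probability that a partial sum within one class exceeds $\eta K/g$ in absolute value.

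Let $u_1,\dots,u_r$ be the variables $u(\varphi_i)$ in the class, so that $r\bar u\le2K/g+1\le3K/g$. Put $u_j'=\E(u_j\mid u_1,\dots,u_{j-1})$. By H3, $|u_j'-\bar u|\le\eta\bar u/6$, and so $\sum_j|u_j'-\bar u|\le\eta K/(2g)$.

The martingale differences $u_j-u_j'$ are bounded by $1$, and their conditional variances sum to at most $\sum_ju_j'\le b:=6K/g$. By Freedman's inequality~\cite{Freedman}, the partial sums of such differences reach $z$ in absolute value with probability at most $2\exp(-z^2/(2z+2b))$. Take $z=\eta K/(2g)$.
\end{proof}

\subsection{The upper bound}

Let $C_2(v,A)$ be the subset of $C(v,A)$ obtained by requiring $\sigma\le2$ in~\eqref{eq:Gamma}. The set
\[
\Gamma_2=\bigcup_A\bigcup_{v\in\cV_A}C_2(v,A)\subset\R^d
\]
is closed, because each $\cV_A$ is compact.

\begin{proposition}\label{prop:upper}
If $q\in\cS_0$ is not a vertex and $q\notin\Gamma_2$, then $q\notin\Lambda$.
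\end{proposition}

\begin{proof}
Choose $\eta\in(0,\frac14)$ so that $q$ is at distance greater than $4\eta$ from $\Gamma_2$ and from all the coordinate axes. The set
\[
D_A=\{v\in\Delta:\dist(q,C_2(v,A))\le3\eta\}
\]
is compact and disjoint from $\cV_A$. If $\#A\le1$ and $v\in D_A$, then $|v|\ge\eta/2$, since $q$ is far from the axes. Therefore~\eqref{eq:compact} gives
\begin{equation}\label{eq:Phi}
\int_1^\infty\Phi(s)\,\frac{ds}s<\infty,\qquad\text{where }\Phi(s)=\sum_A1_{D_A}(v(s))\,W_A^0(s).
\end{equation}
For large $t$ we estimate the probability of $\Omega_t=\{|V(t)/t-q|\le\eta\}$. The constants below may depend on $\eta$, but not on $s$ or $t$.

\smallskip\noindent\emph{Step 1: good levels.}
For $1\le s\le\eta t$, define
\[
n_s=\lfloor2t/w(s)\rfloor,\qquad
u_s(\varphi)=\big(\varphi1_{\{|\varphi|\le s\}},\ s1_{\{|\varphi|>s\}}\big)\in[0,s]^{d+1}.
\]
Then $|u_s(\varphi)|=\min(|\varphi|,s)$, and the mean $\bar u_s$ satisfies $|\bar u_s|=w(s)$. Call the level $s$ \emph{good} if
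\[
\max_{n\le n_s}\Big|\sum_{i<n}(u_s(\varphi_i)-\bar u_s)\Big|\le\eta t,
\]
and \emph{bad} otherwise. Applying Lemma~\ref{lem:conc} to each coordinate gives
\begin{equation}\label{eq:bad}
\mu(s\text{ is bad})\lesssim e^{-ct/s}.
\end{equation}

For $A\ne\emptyset$, let $H(s,A)$ be the event that there are $l\in A$ and distinct indices $i_k<n_s$, $k\in A$, such that
\begin{equation}\label{eq:marks}
\tau^{(l)}\circ F^{i_l}>s,\qquad s<\tau^{(k)}\circ F^{i_k}\le t\quad(k\in A\setminus\{l\}).
\end{equation}
Let $H(s,\emptyset)=Y$. We claim that
\begin{equation}\label{eq:claim}
\Omega_t\cap\{s\text{ is good}\}\subset\bigcup_{A:\ v(s)\in D_A}H(s,A).
\end{equation}
Suppose that $s$ is good, and define $n$ by $|S_n|\le t<|S_{n+1}|$. We have
\[
|S_{n_s}|\ge n_sw(s)-\eta t\ge2t-s-\eta t>t,
\]
so $n<n_s$. Let $A$ be the set of labels of those $\varphi_0,\dots,\varphi_n$ that are longer than $s$. Only $\varphi_n$ can be longer than $t$, so $H(s,A)$ occurs.

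The excursions $\varphi_i$ with $i<n$ and $|\varphi_i|\le s$ add up to $nM(s)$, with an error of at most $\eta t$. The rest of $V(t)$ is a nonnegative vector supported in $A$, with an error of at most $s\le\eta t$ coming from $\varphi_n$. Also $nM(s)/t=\sigma v(s)$, where $\sigma=nw(s)/t\le2$. So $V(t)/t$ is within $2\eta$ of $C_2(v(s),A)$. On $\Omega_t$ this forces $v(s)\in D_A$, which proves~\eqref{eq:claim}.

\smallskip\noindent\emph{Step 2: the cost of lowering the level.}
Let $s_2$ be the threshold in H4 for $\lambda=2$, and suppose that $s_2\le s\le\eta t/(8d)$. Write $K=t/s$ and $\beta'=d(\beta+1)$. We claim that
\begin{align}
\mu(H(s,A))&\lesssim K^{\beta'}W_A^0(s),\label{eq:H}\\
\mu\big(H(s,A)\cap\{2s\text{ is bad}\}\big)&\lesssim K^{\beta'}e^{-cK}W_A^0(s).\label{eq:Hbad}
\end{align}
For $A=\emptyset$, the first bound is trivial and the second follows from~\eqref{eq:bad}. Otherwise, we sum over $l$ and the indices $i_k$. Each index has at most $n_s\le2KN(s)$ possible values, and H4 gives
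\[
G_k(s)-G_k(t)\lesssim K^\beta\,(G_k(s)-G_k(2s)).
\]
Together with~\eqref{eq:product}, this proves~\eqref{eq:H}.

For~\eqref{eq:Hbad}, fix the indices $i_k$. They contribute at most $4ds\le\eta t/2$ to any centred sum of $u_{2s}$. Removing them cuts $[0,n_{2s})$ into at most $d+1$ intervals. If $2s$ is bad, then for one of these intervals and one coordinate of $u_{2s}$, a centred sum over an initial segment of the interval exceeds $\eta t/(2(d+1)^2)$ in absolute value. By stationarity and Lemma~\ref{lem:conc}, this event has probability $O(e^{-cK})$. It is determined by an interval containing none of the $i_k$. So by~\eqref{eq:product}, we gain the factor $e^{-cK}$ in the bound for the probability of~\eqref{eq:marks}. Summing as before gives~\eqref{eq:Hbad}.

\smallskip\noindent\emph{Step 3: summing over levels.}
Fix $j_0$ with $2^{-j_0}\le\eta/(8d)$, and let $J$ be the largest integer with $2^{-J}t\ge s_2$. By~\eqref{eq:bad}, the level $2^{-J}t$ is bad with probability $O(e^{-c't})$ for some $c'>0$. If it is good, there is a least $j\in[j_0,J]$ for which $s=2^{-j}t$ is good. Then either $j=j_0$ or $2s$ is bad. Hence~\eqref{eq:claim}--\eqref{eq:Hbad} yield
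\[
\mu(\Omega_t)\lesssim e^{-c't}+\sum_{j=j_0}^J2^{j\beta'}e^{-c2^j}\,\Phi(2^{-j}t).
\]
Integrating with respect to $dt/t$ and using~\eqref{eq:Phi}, we find that $\int_1^\infty1_{\Omega_t}\,dt/t<\infty$ almost surely. If $q$ were a limit point of $V(t)/t$, this integral would be infinite by~\eqref{eq:lip}. So $q\notin\Lambda$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
$\Gamma\subset\Lambda$.
\end{proposition}

\begin{proof}
Let $q=\sigma_0v+x\in\cS_0$, where $v\in\cV_A$, $\sigma_0\ge0$, and $x$ is a nonnegative vector supported in $A$. Fix $\eta\in(0,1/(16d))$. We show that with positive probability, $V(t)/t$ comes within $16d\eta$ of $q$ at arbitrarily large times. This suffices, since $\Lambda$ is deterministic and closed.

Put $\sigma=\sigma_0+\eta$ and $U=\{v'\in\Delta:\sigma|v'-v|<\eta\}$. Then
\begin{equation}\label{eq:near}
|\sigma v(t)+x-q|\le2\eta\quad\text{whenever }v(t)\in U.
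\end{equation}
Choose $\delta,\omega\in(0,\frac12)$ so small that, with $\rho=2/\log(1/\delta)$,
\begin{equation}\label{eq:small}
C_0^d\Big(\frac{5d^3\sigma\rho}{\eta^2}+\frac{2\omega\sigma}\eta\Big)\le2^{-d-1}.
\end{equation}
Set $R=16/(\eta\delta)$. Implied constants may depend on all of these choices, but not on $t$.

\smallskip\noindent\emph{Step 1: a sequence of scales.}
Let $\theta(t)=\log t$ if $\#A\ge2$, and $\theta(t)=\log N(t)$ otherwise. By~\eqref{eq:VA} and~\eqref{eq:dN}, we have $\int1_U(v(t))\,W_A^0\,d\theta=\infty$. If $A\ne\emptyset$, fix $l\in A$ such that this integral still diverges when $W_A^0$ is replaced by
\[
\widetilde W=b_l\prod_{k\in A\setminus\{l\}}a_k.
\]
If $A=\emptyset$, put $\widetilde W=1$.

In each nonempty set $\{t:v(t)\in U,\ i\le\theta(t)<i+1\}$, $i\in\mathbb Z$, choose a point where $\widetilde W$ is at least half of its supremum on that set. The chosen values of $\widetilde W$ have infinite sum. Restricting $i$ to a suitable residue class, we obtain $t_j\to\infty$ with
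\begin{equation}\label{eq:tj}
v(t_j)\in U,\qquad\sum_j\widetilde W(t_j)=\infty,\qquad\theta(t_{j+1})\ge\theta(t_j)+\log R.
\end{equation}
In Steps 2--4, $t=t_j$ with $j$ large.

\smallskip\noindent\emph{Step 2: a level at which the bulk concentrates.}
For every $r\ge0$ we have $\int_0^t\min(r,s)^2s^{-2}\,ds\le2\min(r,t)$. Substitute $r=|\varphi|$ and integrate over $Y$. It follows that there is $s\in[\delta t,t]$ with
\begin{equation}\label{eq:second}
\int_Y\min(|\varphi|,s)^2\,d\mu\le\rho\,s\,w(t).
\end{equation}
Set $T=s/4$ and $n=\lfloor\sigma T/w(t)\rfloor$. Then
\begin{equation}\label{eq:n}
\tfrac18\sigma\delta N(t)\le n\le\sigma N(t).
\end{equation}

By~\eqref{eq:second}, one of the first $n$ excursions is longer than $s$ with probability at most $nG(s)\le\sigma\rho/4$. Let $u$ be a coordinate of $\varphi1_{\{|\varphi|\le s\}}$. Then $n\int u^2\,d\mu\le4\sigma\rho T^2$ and $n\int u\,d\mu\le\sigma T$. By H3,
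\[
\operatorname{Var}\Big(\sum_{i<n}u\circ F^i\Big)\le n\int u^2\,d\mu+2n\sum_{g=1}^n\psi(g)\Big(\int u\,d\mu\Big)^2\le(4\sigma\rho+o(1))T^2.
\]
Chebyshev's inequality now gives
\begin{equation}\label{eq:bulk}
\mu\big(|S_n-nM(s)|>\eta T\big)\le5d^3\sigma\rho/\eta^2.
\end{equation}

\smallskip\noindent\emph{Step 3: the long excursions.}
The bulk omits lengths between $s$ and $t$, so we add their contribution to $x$. Put
\[
z=x+\sigma\,\frac{M(t)-M(s)}{w(t)}\in[0,\infty)^d.
\]
Since $|M(s)|/T\to0$, it follows from~\eqref{eq:near} that
\begin{equation}\label{eq:z}
|nM(s)/T+z-q|\le3\eta,\qquad|z|\le2.
\end{equation}
Let $B=A\cup\{k:z_k>\eta\}$. For $k\in B$ put $\ell_k=\max(z_k,\eta)T$, so that $\eta\delta t/4\le\ell_k\le s/2$. Define
\[
J_k=\{\ell_k<\tau^{(k)}\le(1+\eta)\ell_k\},
\]
except that $J_l=\{\tau^{(l)}>\ell_l\}$ when $A\ne\emptyset$. We claim that
\begin{equation}\label{eq:pi}
\pi(t):=\prod_{k\in B}n\mu(J_k)\gtrsim\widetilde W(t).
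\end{equation}
Clearly $n\mu(J_l)\gtrsim b_l(t)$. For the other labels, H4 with $\lambda=1+\eta$ gives
\[
\mu(J_k)\gtrsim\mu(s<\tau^{(k)}\le2t).
\]
For $k\in A\setminus\{l\}$, this and~\eqref{eq:n} yield $n\mu(J_k)\gtrsim a_k(t)$. For $k\in B\setminus A$, we have $x_k=0$ and $z_k>\eta$, so
\[
t\,\mu(s<\tau^{(k)}\le t)\ge M_k(t)-M_k(s)>\eta w(t)/\sigma.
\]
Hence $n\mu(J_k)\gtrsim1$ for these $k$, and~\eqref{eq:pi} follows.

\smallskip\noindent\emph{Step 4: the events.}
Order $B$, placing $l$ last if $A\ne\emptyset$. Fix $g$ with $\psi(g)\le\frac12$. Consider the tuples $\mathbf i=(i_k)_{k\in B}$ of integers in $[n,(1+\omega)n)$ that increase in the chosen order, with gaps of at least $g$. Their number is $\asymp n^{\#B}$. We call the $i_k$ \emph{marked}, and write $k_*$ for the last label and $i_*=i_{k_*}$.

Let $H_{\mathbf i}=\bigcap_{k\in B}F^{-i_k}J_k$, and let $E_{\mathbf i}$ be the subset of $H_{\mathbf i}$ on which
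\begin{equation}\label{eq:twoconds}
|S_n-nM(s)|\le\eta T
\qquad\text{and}\qquad
\sum_{n\le i<i_*,\ i\text{ unmarked}}|\varphi_i|\le\eta T.
\end{equation}
If $B=\emptyset$, there is just the empty tuple, and the second condition is omitted.

Write $\Pi=\prod_{k\in B}\mu(J_k)$. By H3, $\mu(H_{\mathbf i})\ge2^{-d}\Pi$. By~\eqref{eq:product} and~\eqref{eq:bulk}, the first condition in~\eqref{eq:twoconds} fails on a subset of $H_{\mathbf i}$ of measure at most $C_0^d\Pi\cdot5d^3\sigma\rho/\eta^2$. The second condition is unchanged if $|\varphi_i|$ is replaced by $\min(|\varphi_i|,T)$. So by~\eqref{eq:product} and Markov's inequality, it fails on a subset of $H_{\mathbf i}$ of measure at most
\[
C_0^d\Pi\,\frac{(\omega n+1)\,w(T)}{\eta T}\le C_0^d\Pi\,\frac{2\omega\sigma}\eta.
\]
Thus $\mu(E_{\mathbf i})\ge2^{-d-1}\Pi$ by~\eqref{eq:small}.

On $E_{\mathbf i}$, the marked indices are the first $\#B$ indices $i\ge n$ with $|\varphi_i|>\eta T$. Hence the events $E_{\mathbf i}$ are pairwise disjoint, and their union $E(t)$ satisfies
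\begin{equation}\label{eq:first}
\mu(E(t))\gtrsim\pi(t)\gtrsim\widetilde W(t).
\end{equation}

On $E_{\mathbf i}$, the path $V$ passes through the point $P=S_{i_*}+\ell_{k_*}\chi_{k_*}$, or $P=S_n$ if $B=\emptyset$. The marked excursions contribute to $P/T$ a vector that differs from $z$ by at most $3\eta$ in each coordinate. So by~\eqref{eq:z} and~\eqref{eq:twoconds},
\[
|P/T-q|\le(3d+5)\eta\le8d\eta\le\tfrac12.
\]
Consequently $T/2\le|P|\le2T$ and $\big|P/|P|-q\big|\le16d\eta$. It remains to show that infinitely many of the events $E(t_j)$ occur with positive probability.

\smallskip\noindent\emph{Step 5: different scales.}
If $A=\emptyset$, then $\mu(E(t_j))\gtrsim1$ by~\eqref{eq:first}, and we are done. Suppose that $A\ne\emptyset$. Let $t=t_j$ and $t'=t_{j'}$ with $j<j'$, and use primes for the objects attached to $t'$. We claim that if $E_{\mathbf i}\cap E'_{\mathbf i'}\ne\emptyset$, then $\mathbf i$ and $\mathbf i'$ have no index in common.

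If $\#A=1$, then $N(t')\ge RN(t)$. By~\eqref{eq:n} we have $n'\ge2n$, and the claim follows.

If $\#A\ge2$, then $t'\ge Rt$. Each marked excursion for $t'$ is longer than $\eta T'\ge4t$, whereas $|S_{i_*}|\le2T\le t$. So the first index of $\mathbf i'$ is at least $i_*$. It is not equal to $i_*$, because $\varphi_{i_*}$ has label $l$, while $l$ is not the first element of $B'$. This proves the claim.

Summing~\eqref{eq:product} over pairs of disjoint tuples and using~\eqref{eq:first}, we obtain
\[
\mu(E(t)\cap E(t'))\lesssim\pi(t)\pi(t')\lesssim\mu(E(t))\,\mu(E(t')).
\]
Also $\sum_j\mu(E(t_j))=\infty$, by~\eqref{eq:tj} and~\eqref{eq:first}. By the Kochen--Stone lemma~\cite{KS}, these two properties imply that $\mu(\limsup_jE(t_j))>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:lower}, it remains to prove that $\Lambda\subset\Gamma$.

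Suppose first that $\Lambda$ has more than one point. Being connected, it has no isolated points, so its points other than vertices are dense in it. These points lie in the closed set $\Gamma_2$ by Proposition~\ref{prop:upper}. Hence $\Lambda\subset\Gamma_2\cap\cS_0\subset\Gamma$.

If $\Lambda$ is a single point, it is enough to show that $\Gamma\neq\emptyset$. By~\eqref{eq:dN},
\[
\sum_l\int_1^\infty W_{\{l\}}(t)\,\frac{dt}t=\int_1^\infty G\,dN=\int_{\{\varphi\ne0\}}\big(N(|\varphi|)-N(1)\big)\,d\mu.
\]
On $\{\varphi\ne0\}$, the functions $\min(|\varphi|,t)/w(t)$ are bounded by $N(|\varphi|)$ and tend to zero as $t\to\infty$. Each of them has integral $1$. By dominated convergence, $N(|\varphi|)$ cannot be integrable. So $\cV_{\{l\}}\ne\emptyset$ for some $l$, and then $\chi_l\in\Gamma$. \qed

\section{Examples}\label{sec:examples}

\subsection{Thaler maps}

Let $f\in\cT$ and $g_k=f_k^{-1}$. We ignore the countably many endpoints of the intervals below. The inducing scheme is that of~\cite[Section~4.1]{CMT}, except that we separate the two sides of each fixed point. Theorem~\ref{thm:thaler} follows from Theorem~\ref{thm:A} and the next result.

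\begin{proposition}\label{prop:thaler}
Every $f\in\cT$ satisfies the assumptions of Theorem~\ref{thm:A} with $m=\Leb$. Moreover, with $Y_k=I_k\setminus X_k$, there are constants $\kappa_k>0$ such that
\begin{equation}\label{eq:local}
\mu(\tau^{(k)}=n)\sim\kappa_k\Leb(g_k^nY_k),\qquad G_k(n)\sim\kappa_k\Leb(g_k^n[0,1]).
\end{equation}
\end{proposition}

\begin{proof}
The set $Y_k$ is the union of the intervals $Y_k^-=\bigcup_{j<k}g_kI_j$ and $Y_k^+=\bigcup_{j>k}g_kI_j$. Here $Y_1^-$ and $Y_d^+$ are empty and are discarded. By T2, the intervals $g_k^n[0,1]$ shrink to $\xi_k$, so the intervals $g_k^nY_k^\pm$, $n\ge0$, partition $I_k$. Therefore the intervals
\[
g_jg_k^nY_k^\pm\qquad(j\ne k,\ n\ge0)
\]
partition $Y$. On such an interval, $\tau^{(k)}=n$ and $F=f^{n+1}$ is a bijection onto $Y_k^\pm$. Also $F'\ge\inf_Yf'>1$.

The functions $\log g_k'$ are Lipschitz. So for $y,y'$ in the same interval $Y_k^\pm$,
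\[
\Big|\log\frac{(g_jg_k^n)'(y)}{(g_jg_k^n)'(y')}\Big|\lesssim\sum_{i\ge0}|g_k^iy-g_k^iy'|,
\]
and the same bound holds with $g_k^n$ in place of $g_jg_k^n$. The sum is at most $1$, since the intervals $g_k^iY_k^\pm$ are disjoint. Hence $g_k^i$ has uniformly bounded distortion on $Y_k^\pm$, which gives $|g_k^iy-g_k^iy'|\lesssim\Leb(g_k^iY_k^\pm)|y-y'|$. So the sum is in fact $O(|y-y'|)$. Thus $F$ is a uniformly expanding Markov map with finitely many images and Lipschitz distortion. In particular, it is Gibbs--Markov.

We have $FY_j^+=\bigcup_{k>j}Y_k$ and $FY_j^-=\bigcup_{k<j}Y_k$. The resulting transition graph is irreducible. It contains the cycles $Y_1^+\to Y_d^-\to Y_1^+$ and $Y_1^+\to Y_2^+\to Y_d^-\to Y_1^+$, so $F$ is topologically mixing. By the classical theory of such maps~\cite[Chapter~4]{Aar}, $F$ has an invariant probability density $h$ that is bounded below and Lipschitz on each $Y_k^\pm$, and H3 holds.

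The formula $\mu(E)=\sum_{i\ge0}\int_{\{\tau>i\}}1_E\circ f^i\,h\,d\Leb$ defines a conservative ergodic $f$-invariant measure equivalent to $\Leb$. Each excursion spends a bounded time outside $\bigcup_kB_\eps(\xi_k)$, which gives H1. Assumption H2 is immediate.

For $n\ge1$,
\[
\mu(\tau^{(k)}=n)=\sum_{j\ne k}\int_{g_k^nY_k}(h\circ g_j)\,g_j'\,d\Leb.
\]
Each $g_jI_k$ lies in a single interval $Y_j^\pm$, so the integrand is continuous on $I_k$. This gives the first part of~\eqref{eq:local}, with $\kappa_k=\sum_{j\ne k}h(g_j\xi_k)g_j'(\xi_k)$. The second part follows by summation, using $g_k'(\xi_k)=1$. Since $g_k'\le1$, the sequence $\Leb(g_k^nY_k)$ is nonincreasing. So H4 holds by Remark~\ref{rem:H4}(ii).

Finally, $|fx-x|\le C|x-\xi_k|^2$ on $I_k$, which implies $\Leb(g_k^n[0,1])\gtrsim1/n$. Hence $\sum_nG(n)=\infty$, and $\mu$ is infinite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shapes}}

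We first relate the tails to the local form of the map. Suppose that
\begin{equation}\label{eq:germ}
f(\xi_k\pm x)=\xi_k\pm(x+u(x))\quad\text{for small }x>0,
\end{equation}
where $u(0)=u'(0)=0$, and $u'$ is Lipschitz and positive for $x>0$. Any such germs can be extended to a map in $\cT$.

Let $R(t)\downarrow0$ solve $R'=-u(R)$. Write the distance from $\xi_k$ to an endpoint of $g_k^n[0,1]$, other than $\xi_k$ itself, as $x_n=R(t_n)$. Then $x_n-x_{n+1}=u(x_{n+1})$. Since $u'(0)=0$, we have $u(x_n)\sim u(x_{n+1})$, and so
\begin{equation}\label{eq:tn}
t_{n+1}-t_n=\int_{x_{n+1}}^{x_n}\frac{dx}{u(x)}\to1.
\end{equation}
If $R$ is regularly varying, then~\eqref{eq:local} shows that $G_k$ is asymptotic to a positive multiple of $R$.

\begin{lemma}\label{lem:realise}
Let $\alpha\in(0,1]$, and let $R_1,\dots,R_d$ be regularly varying with index $-\alpha$ and satisfy $R_k(t)\gtrsim1/t$. Then there are $f\in\cT$ and $c_k>0$ such that $G_k\sim c_kR_k$ for all $k$.
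\end{lemma}

\begin{proof}
By the smooth variation theorem~\cite[Theorem~1.8.2]{BGT}, we may assume that $R=R_k$ is smooth and that $t^jR^{(j)}(t)/R(t)\to(-\alpha)(-\alpha-1)\cdots(-\alpha-j+1)$ for each $j\ge1$. Define $u$ by $u(R(t))=-R'(t)$. Then $u'(R(t))\sim(1+\alpha)/t$, and $u''(R(t))=O(1/(tR(t)))$ is bounded. Use this $u$ in~\eqref{eq:germ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
(a) By Theorem~\ref{thm:A} and Corollary~\ref{cor:mid}, $\Gamma$ is a connected subcomplex. Conversely, given a connected subcomplex, choose a periodic Lipschitz path $\zeta$ in it that passes through the barycentre of each of its faces. Apply Lemma~\ref{lem:realise} with
\[
R_k(t)=t^{-\alpha}\big(\zeta_k(\log\log t)+(\log t)^{-1/2}\big)^3.
\]
The bracket is slowly varying, because $\zeta_k(\log\log t)$ changes by $O(1/\log t)$ on $[t,\lambda t]$ for fixed $\lambda$. Also $G(t)\asymp t^{-\alpha}$.

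If $\cS_0(A)$ belongs to the subcomplex, then $\prod_{k\in A}G_k/G$ is bounded below on a set of infinite $dt/t$ measure. If it does not, then at each time $\zeta_k=0$ for some $k\in A$, and the product is $O((\log t)^{-3/2})$. The result follows from Corollary~\ref{cor:mid}.

\smallskip
(b) Since $Q$ is compact and connected, it contains arbitrarily fine chains that are arbitrarily dense. Joining such chains by line segments, we obtain a Lipschitz path $\zeta:[0,\infty)\to\conv Q$ whose limit set is $Q$ and whose speed tends to zero. This path spends infinite time in every neighbourhood of every point of $Q$.

Apply Lemma~\ref{lem:realise} with $R_k(t)=\zeta_k(\log\log t)/t$. The function $r\mapsto\zeta_k(\log r)$ is slowly varying, so
\[
w_k(t)\sim c_k\,\zeta_k(\log\log t)\log t,\qquad b_k(t)\asymp1/\log t.
\]
Let $\Theta(q)=(c_kq_k)_k/\sum_kc_kq_k$. Then $p(t)-\Theta(\zeta(\log\log t))\to0$. By Corollary~\ref{cor:one}, $\cV_A=\Theta(Q)$ when $\#A\le1$, and $\cV_A=\emptyset$ otherwise. The map $\Theta$ preserves segments and fixes the vertices, so $\Gamma$ has the stated form.

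Now take $Q$ inside the section $\{q_1=1/d\}$, which contains no vertex. Away from its apex, each cone $\bigcup_{p\in Q}[p,\chi_k]$ is locally bi-Lipschitz equivalent to $Q\times(0,1]$. Hence $\dim_H\Gamma=1+\dim_HQ$. The section contains compact connected sets of every dimension in $[1,d-2]$, for instance cones over suitable compact sets.

\smallskip
(c) Here~\eqref{eq:germ} holds with $u(x)=\exp(-|\log x|^\gamma)$. By l'H\^opital's rule,
\[
t\sim\frac{R(t)}{\gamma\,|\log R(t)|^{\gamma-1}\,u(R(t))}.
\]
Hence $\log t\sim|\log R(t)|^\gamma$ and $-tR'(t)/R(t)\sim\gamma^{-1}(\log t)^{-(1-1/\gamma)}$. So $R$ is slowly varying and $-R'$ is regularly varying with index $-1$. By~\eqref{eq:local} and~\eqref{eq:tn}, $\mu(\tau^{(k)}=n)$ is asymptotic to a positive multiple of $-R'(n)$. Therefore the second part of Corollary~\ref{cor:zero} applies, with
\[
1-G(2t)/G(t)\asymp(\log t)^{-(1-1/\gamma)}.
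\]
The integral there diverges exactly when $j\le\gamma/(\gamma-1)$.
\end{proof}

\subsection{Assumption H4 cannot be omitted}\label{sec:lacunary}

Take $d=3$ and i.i.d.\ excursions whose labels are uniformly distributed and independent of their lengths. Let the lengths take the values $r_j=2^{j^2}$, $j\ge2$, with
\[
\mu\big(|\varphi|=r_j\ \big|\ |\varphi|\ge r_j\big)=j^{-1/2}.
\]
This is realised by the shift on $\{0,1,2,3\}^{\mathbb N}$, with $Y=[0]$ and $X_k=[k]$, where an excursion with label $k$ and length $r$ is coded by the word $0k^r$. Assumptions H1--H3 hold. The tail $G$ is slowly varying, and $W_{\{1,2,3\}}\asymp1/j$ on $[r_j/2,r_j)$. Hence $\Gamma=\cS_0$.

However, the probability that three excursions of length $r_j$ precede the first longer one is $j^{-3/2}$. The probability that the first longer one has index greater than $j^2/G(r_j)$ is at most $j^{-2}$. By the Borel--Cantelli lemma, almost surely neither event occurs for large $j$. Moreover $G(r_j)\ge e^{-C\sqrt j}$, so $r_{j-1}j^2/G(r_j)=o(r_j)$.

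Thus, for large $t$ and up to an error $o(t)$, the vector $V(t)$ consists of at most two completed excursions of equal length and part of the current excursion. Every point of $\Lambda$ therefore has a zero coordinate or two equal coordinates, and $\Lambda\ne\Gamma$.

\end{document}
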